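\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{\textbf{Modules over Laurent polynomial rings and permutation stability of abelian-by-cyclic groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group is permutation stable if its approximate actions on finite sets are close to genuine actions. Levit and Lubotzky asked whether all finitely generated metabelian groups have this property. We settle the rank one case: every finitely generated virtually abelian-by-cyclic group is permutation stable. So is every finite direct product of finitely generated abelian-by-cyclic groups. The main step is to show that every $t$-invariant random subgroup of a finitely generated $\Z[t^{\pm1}]$-module is a limit of periodic ones.
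\end{abstract}

\section{Introduction}

Let $G$ be a finitely generated group, and let $d_n$ be the normalized Hamming distance on the symmetric group $\Sym(n)$. A sequence of maps $f_n:G\to\Sym(n)$ is an \emph{almost-homomorphism} if
$$d_n(f_n(gh),f_n(g)f_n(h))\to0\qquad\text{for all }g,h\in G.$$
The group is \emph{permutation stable} (\emph{stable} for short) if for each almost-homomorphism there are homomorphisms $f'_n:G\to\Sym(n)$ with $d_n(f_n(g),f'_n(g))\to0$ for all $g\in G$.

The subgroups of $G$ form a closed subset $\Sub(G)$ of $\{0,1\}^G$. An \emph{invariant random subgroup} (IRS for short) is a conjugation-invariant Borel probability measure on $\Sub(G)$. It is \emph{co-sofic} if it is a weak-$*$ limit of IRS's carried by subgroups of finite index. The co-sofic IRS's form a closed convex set, so all IRS's are co-sofic as soon as the ergodic ones are.

A stable amenable group is residually finite \cite{GR09}, and finitely generated metabelian groups are residually finite \cite{Hall59}. This led Levit and Lubotzky \cite{LL22} to pose

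\begin{prob}\label{prob:LL}
\rm Is every finitely generated metabelian group stable?
\end{prob}

The commutator subgroup of such a group is a finitely generated module over a ring of Laurent polynomials. The first case to be understood is that of one variable.

\begin{prob}\label{prob:main}
\rm Is every finitely generated abelian-by-cyclic group stable?
\end{prob}

Apart from virtually abelian groups, these are the groups $M\rtimes\langle t\rangle$, where $M$ is an arbitrary finitely generated $\Z[t^{\pm1}]$-module. Typically they are not finitely presented and have uncountably many subgroups.

We collect the facts that we need in the next proposition. Part (a) is contained in Theorems 1.2 and 1.3 of \cite{BLT19}. Part (b) follows from Hall's theorem \cite{Hall59}, applied for the second assertion to $A\rtimes\Z$. For (c), disintegrate $\mu$ over the given map: the conditional measures are invariant probability measures on countable sets.

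\begin{prop}\label{prop:facts}
{\rm(a)} A finitely generated amenable group is stable if and only if all its IRS's are co-sofic. Virtually polycyclic groups are stable.

{\rm(b)} Finitely generated virtually metabelian groups are residually finite. In a finitely generated $\Z[t^{\pm1}]$-module $A$, the submodules of finite index have trivial intersection.

{\rm(c)} Let a countable group act on a standard probability space $(X,\mu)$, preserving $\mu$. Suppose there is an invariant countable-to-one Borel map from $X$ to a standard Borel space. Then almost every orbit is finite, and $\mu=\int u_x\,d\mu(x)$, where $u_x$ is the uniform measure on the orbit of $x$.
\end{prop}

Stability has been established for several families of solvable groups. Arzhantseva and P\u{a}unescu \cite{AP15} (2015) treated abelian groups. Becker, Lubotzky and Thom \cite{BLT19} (2019) treated virtually polycyclic groups and the Baumslag--Solitar groups $BS(1,n)$, by an argument which applies to metabelian groups with countably many subgroups. Levit and Lubotzky \cite{LL22} (2022) dealt with permutational wreath products of finitely generated abelian groups, and Ishikura \cite{Ish26} (2026) with free metabelian groups. The IRS's of lamplighter groups had been studied earlier by Bowen, Grigorchuk and Kravchenko \cite{BGK15} (2015).

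The counterpart of Problem \ref{prob:main} for unitary matrices and the Hilbert--Schmidt norm was solved by Yaari \cite{Yaa25} (2025), following Levit and Vigdorovich \cite{LV24} (2024). Yaari proves that periodic measures are dense for the action of $t$ on the \emph{characters} of $M$. For permutations one has to work with the \emph{subgroups} of $M$, and that theorem is not used here.

In this paper we answer Problem \ref{prob:main} in the affirmative. In fact, every finitely generated virtually abelian-by-cyclic group is stable (Theorem \ref{thm:main}), and so is every finite direct product of finitely generated abelian-by-cyclic groups (Theorem \ref{thm:product}). Neither statement is a formal consequence of the abelian-by-cyclic case; for instance, stability is not preserved by direct products in general \cite{Ioa20}. We make no claim about Problem \ref{prob:LL} for other groups.

In Section 2 we treat the modules $B[t^{\pm1}]$, where reduction modulo $t^n-1$ makes a random subgroup periodic. This is a form of the cut-and-repeat idea of \cite{BGK15,LL22}. In Section 3 we pass to arbitrary modules. The obstruction to embedding a module in some $B[t^{\pm1}]$ is a submodule of finite rank, and we show that random subgroups of this submodule are already periodic. In Section 4 we prove the main theorem. The subgroups which project onto a nontrivial finite group are handled by recording their non-abelian part in a shift of finite type. Section 5 deals with direct products.

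\medskip

\textbf{Notational convention}

Put $R=\Z[t^{\pm1}]$ and $R_k=\Z[t^{\pm k}]$ for $k\ge1$. These rings are Noetherian, and a finitely generated $R$-module is finitely generated over each $R_k$. For an abelian group $B$, put $B[t^{\pm1}]=B\otimes R$.

If $t$ acts on a countable group $D$ by an automorphism, then $\sigma$ denotes the homeomorphism $L\mapsto t^{-1}\cdot L$ of $\Sub(D)$. On a two-sided shift of finite type $\sigma$ denotes the left shift, and on products it acts diagonally.

Measures are Borel probability measures, with the weak-$*$ topology. A measure is \emph{periodic} if it is $\sigma$-invariant and finitely supported. As in \cite{LV24}, a system has \emph{dense periodic measures} if every $\sigma$-invariant measure is a limit of periodic ones.

Taking preimages of subgroups under a homomorphism is continuous, and taking images is Borel. In particular, a co-sofic IRS of a quotient of $G$ lifts to a co-sofic IRS of $G$.

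The commutator subgroup of $K$ is denoted by $K'$.

\section{Random subgroups of $B[t^{\pm1}]$ and reduction modulo $t^n-1$}

Let $B$ be a countable abelian group, let $C$ be a finite group on which $t$ acts by an automorphism, and put $D=B[t^{\pm1}]\times C$. For a positive multiple $n$ of the order of $t$ on $C$, put
$$D_n=(B+Bt+\cdots+Bt^{n-1})\times C.$$
Reduction modulo $t^n-1$ in the first factor is a homomorphism
\begin{align}
\rho_n:D\to D_n,\qquad\text{with}\quad \rho_n|_{D_n}=\mathrm{id},\quad \rho_n(t^n\cdot g)=\rho_n(g).\label{eq:fold}
\end{align}

\begin{prop}\label{prop:fold}
For every shift of finite type $\Sigma$, the system $\Sigma\times\Sub(D)$ has dense periodic measures.
\end{prop}

\begin{proof}
It suffices to approximate an ergodic measure $\nu$. Let $\Sigma$ be defined by forbidden words of length $r+1$, and let $n_0$ be the order of $t$ on $C$. Apply the ergodic theorem to $\sigma$ and Poincar\'e recurrence to $\sigma^{n_0}$. We obtain a point $(\omega,L)$ such that
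\begin{align}
\frac1n\sum_{i=0}^{n-1}\delta_{\sigma^i(\omega,L)}\to\nu,\label{eq:generic}
\end{align}
and such that, for infinitely many multiples $n>r$ of $n_0$, we have $\omega_{n+i}=\omega_i$ for $0\le i\le r$.

For such an $n$, let $\omega^{(n)}$ be the $n$-periodic sequence which agrees with $\omega$ on $[0,n-1]$. It agrees with $\omega$ on $[0,n+r]$, so it lies in $\Sigma$. Put $L^{(n)}=\rho_n^{-1}(L)$. By (\ref{eq:fold}), $L^{(n)}$ is fixed by $\sigma^n$, and $L^{(n)}\cap D_n=L\cap D_n$.

A clopen subset $O$ of $\Sigma\times\Sub(D)$ depends on finitely many coordinates and on the membership of finitely many elements $g\in D$. Choose $w$ so that these coordinates, and the exponents of $t$ in these elements, lie in $[-w,w]$. If $w\le i<n-w$, then all the $t^i\cdot g$ belong to $D_n$, hence
$$\sigma^i(\omega^{(n)},L^{(n)})\in O\iff\sigma^i(\omega,L)\in O.$$
So the uniform measure on the orbit of $(\omega^{(n)},L^{(n)})$ and the average in (\ref{eq:generic}) differ on $O$ by at most $2w/n$. Thus these orbit measures converge to $\nu$.
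\end{proof}

\section{Modules over the ring $\Z[t^{\pm1}]$}

An element of $R$ is \emph{primitive} if its coefficients have greatest common divisor $1$. By Gauss's lemma the primitive elements form a multiplicative set $\mathcal S$.

\begin{nota}
For a finitely generated $R$-module $A$ and $j\ge1$, put
\begin{align*}
T(A)&=\{a\in A\colon fa=0\text{ for some }f\in\mathcal S\},\\
U_j(A)&=j!\,A+(t^{j!}-1)A,\qquad W_j(A)=T(A)\cap U_j(A).
\end{align*}
The submodule $T(A)$ is finitely generated, so it is annihilated by one primitive polynomial. The $U_j(A)$ form a descending chain of submodules of finite index.
\end{nota}

\begin{prop}\label{prop:embed}
Let $A$ be a finitely generated $R$-module. There are a finitely generated abelian group $B$ and an $R$-homomorphism $A\to B[t^{\pm1}]$ with kernel $T(A)$. Consequently, $A/W_j(A)$ embeds in $B[t^{\pm1}]\times A/U_j(A)$ for every $j$.
\end{prop}

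\begin{proof}
Each nonzero element of the domain $\mathcal S^{-1}R$ is a positive integer times a unit. So each ideal is generated by its intersection with $\Z$, and is therefore generated by one integer. By the structure theorem for modules over a principal ideal domain,
$$\mathcal S^{-1}A\cong\bigoplus_{i=1}^l\mathcal S^{-1}R/(n_i)\cong\mathcal S^{-1}\big(B[t^{\pm1}]\big),\qquad B=\bigoplus_{i=1}^l\Z/n_i\Z,$$
for some integers $n_i\ge0$. A primitive element acts injectively on $\Z[t^{\pm1}]$ and on each $\mathbb F_p[t^{\pm1}]$. Filtering $B$, we see that it acts injectively on $B[t^{\pm1}]$. Thus $B[t^{\pm1}]$ embeds in its localization.

The map $A\to\mathcal S^{-1}A$ has kernel $T(A)$ and finitely generated image. After multiplication by a common denominator, the image lies in $B[t^{\pm1}]$.
\end{proof}

To control $T(A)$ we use a convexity property of primitive polynomials. No assumption is made on their first and last coefficients.

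\begin{lem}\label{lem:convex}
Let $f\in\Z[t]$ be primitive of degree $d\ge1$, and put $P_a=\Z t^a+\cdots+\Z t^{a+d-1}$. Then
$$P_i\subseteq P_a+P_b+fR\qquad\text{whenever }a\le i\le b.$$
\end{lem}

\begin{proof}
Let $V=\Z t^a+\cdots+\Z t^{b+d-1}$ and $V_0=P_a+P_b+\sum_{a\le j<b}\Z t^jf$. We show that $V_0=V$. Otherwise there are a prime $p$ and a nonzero homomorphism $\chi:V\to\mathbb F_p$ which vanishes on $V_0$. Let $j$ be the least index with $\chi(t^j)\ne0$; then $a+d\le j<b$. Write $f=\sum_sc_st^s$, and let $s$ be the largest index with $p\nmid c_s$. Since $a\le j-s<b$, we get
$$0=\chi(t^{j-s}f)=c_s\chi(t^j)\neq0,$$
a contradiction.
\end{proof}

\begin{prop}\label{prop:periodic}
Let $T$ be a finitely generated $R$-module annihilated by a primitive polynomial $f$, and let $\nu$ be a $\sigma$-invariant measure on $\Sub(T)$. Then $\nu$-almost every $N$ satisfies $t^kN=N$ for some $k\ge1$.
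\end{prop}

\begin{proof}
We may assume that $f\in\Z[t]$ and that $d=\deg f\ge1$. For $N\le T$ put
$$N^*=\{v\in T\colon mv\in N\text{ for some }m\ge1\}.$$
This is the preimage of a subspace of the finite-dimensional space $T\otimes\mathbb Q$, so it takes only countably many values. The map $N\mapsto N^*$ is Borel and equivariant. Hence each value $S$ of positive probability satisfies $t^kS=S$ for some $k\ge1$.

Condition on $N^*=S$. The conditional measure is $\sigma^k$-invariant, and $S$ is a finitely generated $R_k$-module. It is annihilated by
$$\prod_{\zeta^k=1}f(\zeta t),$$
which lies in $\Z[t^k]$ and is a multiple of $f$ in $\Z[t]$. This polynomial is primitive, since none of its factors vanishes modulo a maximal ideal of $\Z[e^{2\pi i/k}]$. Replacing $T$ by $S$ and $t$ by $t^k$, we may therefore assume that $T/N$ is a torsion group almost surely.

Let $v_1,\ldots,v_l$ generate $T$ over $R$, and put $V_a=\sum_qP_av_q$. These are finitely generated abelian groups, with $V_a=t^aV_0$ and $T=\sum_aV_a$. Almost every $N$ contains $mV_0$ for some $m\ge1$. By Poincar\'e recurrence for $\sigma$ and $\sigma^{-1}$, almost every $N$ containing $mV_0$ contains $mV_a$ for a set of integers $a$ which is unbounded in both directions. By Lemma \ref{lem:convex}, such an $N$ contains $mV_i$ for all $i$. Thus $N\supseteq mT$.

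Finally, $T/pT$ is finite for each prime $p$, as it is finitely generated over the finite ring $\mathbb F_p[t^{\pm1}]/(f)$. So $T/mT$ is finite, and the orbit of $N$ is finite.
\end{proof}

\begin{cor}\label{cor:closed}
Let $A$ be a finitely generated $R$-module, let $P$ be a countable group on which $t$ acts trivially, and let $\nu$ be a $\sigma$-invariant measure on $\Sub(A\times P)$. Then $LW_j(A)\to L$ as $j\to\infty$, for $\nu$-almost every $L$.
\end{cor}

\begin{proof}
Write $T,U_j,W_j$ for $T(A),U_j(A),W_j(A)$. The subgroups $W_j$ are central and descending, so we must show that $\bigcap_jLW_j=L$.

By Proposition \ref{prop:periodic}, $N=L\cap T$ is almost surely an $R_k$-submodule for some $k$. Every $R_k$-submodule of finite index in $A$ contains $U_j$ for large $j$. Applying Proposition \ref{prop:facts} (b) to the $R_k$-module $A/N$, we obtain $\bigcap_j(N+U_j)=N$.

Now let $g\in\bigcap_jLW_j$, and write $g=hv$ with $h\in L$ and $v\in T$. Then $v\in LW_j\cap T=N+W_j$ for all $j$. Hence $v\in N$, and $g\in L$.
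\end{proof}

\begin{thm}\label{thm:dpm}
Let $\Sigma$ be a shift of finite type, $A$ a finitely generated $R$-module, and $E$ a finite group on which $t$ acts trivially. Then $\Sigma\times\Sub(A\times E)$ has dense periodic measures.
\end{thm}

\begin{proof}
Let $\nu$ be $\sigma$-invariant, and let $\nu_j$ be its image under $(\omega,L)\mapsto(\omega,LW_j(A))$. By Corollary \ref{cor:closed} and dominated convergence, $\nu_j\to\nu$. So it suffices to approximate $\nu_j$.

Proposition \ref{prop:embed} gives an equivariant homomorphism
$$\iota:A\times E\to D=B[t^{\pm1}]\times C,\qquad C=A/U_j(A)\times E,$$
with kernel $W_j(A)$. The image of $\nu$ under $(\omega,L)\mapsto(\omega,\iota(L))$ is a limit of periodic measures, by Proposition \ref{prop:fold}. The continuous equivariant map $(\omega,\tilde L)\mapsto(\omega,\iota^{-1}(\tilde L))$ sends this image to $\nu_j$, and sends periodic measures to periodic measures.
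\end{proof}

\section{Invariant random subgroups of virtually abelian-by-cyclic groups}

\subsection{First reductions}

The following lemma is essentially the argument of Proposition 8.1 of \cite{BLT19}.

\begin{lem}\label{lem:finite}
Let $G$ be a finitely generated virtually metabelian group and $G_1$ a subgroup of finite index. Let $\lambda$ be a limit of finitely supported $G_1$-invariant measures on $\Sub(G)$. Then the average of the conjugates of $\lambda$ over $G/G_1$ is a co-sofic IRS.
\end{lem}

\begin{proof}
Averaging is continuous. It turns a finitely supported $G_1$-invariant measure into a convex combination of uniform measures on finite conjugacy classes. So consider a subgroup $H$ with finitely many conjugates. By Proposition \ref{prop:facts} (b), $N_G(H)/H$ is residually finite. Thus $H$ is the intersection of a descending chain of normal subgroups $H_j$ of finite index in $N_G(H)$. The averages of $\delta_{gH_jg^{-1}}$ over $g\in G/N_G(H)$ are IRS's, and they converge to the uniform measure on the class of $H$.
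\end{proof}

Until the end of Section 4.3, let $G$ be a finitely generated group with an abelian normal subgroup $M$ such that $G/M$ is infinite and virtually cyclic. Let $\pi:G\to G/M$ be the quotient map. Choose $t\in G$ such that $\pi(t)$ has infinite order. Then $G_1=M\rtimes\langle t\rangle$ has finite index in $G$, so it is finitely generated. Hence $M$ is a finitely generated $R$-module, with $t$ acting by conjugation.

Let $\mu$ be an ergodic IRS of $G$; we shall prove that it is co-sofic. The group $G/M$ has countably many subgroups. So the law of $\pi(H)$ is the uniform measure on a finite conjugacy class. Fix a member $F$ of this class. There are two cases.

\subsection{$F$ is infinite}

Almost every $H$ contains an element of $Mt^k$ for some $k\ge1$. Then $H\cap M$ is an $R_k$-submodule of $M$, and so is finitely generated over $R_k$. Since $\pi(H)$ is finitely generated, $H$ is a finitely generated group. There are only countably many such subgroups. Hence $\mu$ is the uniform measure on a finite conjugacy class, and it is co-sofic by Lemma \ref{lem:finite}.

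\subsection{$F$ is finite}

The normalizer of $F$ has finite index in $G/M$, and hence so does its centralizer. After replacing $t$ by a power, we may assume that $\pi(t)$ centralizes $F$. Put $K=\pi^{-1}(F)$. Then $t$ acts on $K$ by conjugation, and acts trivially on $K/M=F$.

Let $\mu_F$ be $\mu$ conditioned on $\pi(H)=F$. It is a $G_1$-invariant measure on $\Sub(K)$, and $\mu$ is the average of its conjugates over $G/G_1$. Let $\mathcal P$ be the closure of the set of finitely supported $G_1$-invariant measures on $\Sub(K)$; this is a closed convex set. By Lemma \ref{lem:finite}, it suffices to show that $\mu_F\in\mathcal P$.

The map $H\mapsto H\cap M$ is invariant under conjugation by $M$. It is countable-to-one, because $H$ is generated by $H\cap M$ and finitely many further elements. By Proposition \ref{prop:facts} (c), almost every $H$ has finitely many $M$-conjugates (compare Proposition 5.3 of \cite{LL22}), and
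\begin{align}
\mu_F=\int u_H\,d\mu_F(H),\label{eq:average}
\end{align}
where $u_H$ is the uniform measure on the set of $M$-conjugates of $H$. Our approximations have to retain this finiteness. We first show that it is explained by a finite quotient of $K$.

\begin{lem}\label{lem:quotient}
Suppose $HM=K$ and $H$ has finitely many $M$-conjugates. Then there is a homomorphism $\theta$ from $K$ to a finite group such that $K'\cap\ker\theta\le H$.
\end{lem}

\begin{proof}
The subgroup $N=H\cap M$ is normal in $HM=K$. The subgroup $N_M(H)$ has finite index in $K$, commutes with $M$, and satisfies $[N_M(H),H]\le N$. So the centre of $K/N$ has finite index. By Schur's theorem (\cite{Rob96}, 10.1.4), $K'N/N$ is finite.

Put $I=K'\cap M$, an $R$-submodule of $M$, and $N_0=N\cap I$. Then $I/N_0$ is finite, say of order $e$. By the Artin--Rees lemma (\cite{AM69}, Corollary 10.10), there is $a\ge1$ with
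$$e^aM\cap I\subseteq eI\subseteq N_0.$$
Hence $I/N_0$ embeds in $M/(e^aM+N_0)$. This abelian group has finite exponent, so it is a direct sum of finite cyclic groups, and is residually finite. Thus $M$ has a subgroup $U$ of finite index with $U\cap I=N_0$.

The intersection $U_0$ of the $K$-conjugates of $U$ has finite index in $K$, and $K'\cap U_0\le I\cap U=N_0\le H$. Take $\theta$ to be the quotient map $K\to K/U_0$.
\end{proof}

For a finite group $E$ and an abelian subgroup $E_0$, put
$$\Sigma(E,E_0)=\{\theta\in\mathrm{Hom}(K,E)\colon\theta(M)\le E_0\},\qquad(\sigma\theta)(g)=\theta(tgt^{-1}),$$
with the topology of pointwise convergence. This is a variant of the representation shifts of Silver and Williams \cite{SW96}. Fixing $E_0$ lets us dispense with the infinitely many relations which say that $M$ is abelian.

\begin{lem}\label{lem:sft}
$\Sigma(E,E_0)$ is topologically conjugate to a shift of finite type.
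\end{lem}

\begin{proof}
Choose coset representatives $s_u$ $(u\in F)$ of $M$ in $K$, with $s_1=1$, and generators $a_1,\ldots,a_l$ of the $R$-module $M$. Encode $\theta$ by
$$x_{u,i}=\theta(t^is_ut^{-i})\in E,\qquad y_{q,i}=\theta(t^ia_qt^{-i})\in E_0\qquad(i\in\Z).$$
The encoding is continuous and injective, and turns $\sigma$ into the left shift. We determine its image.

Map $R^l$ onto $M$ by sending the basis vector $\varepsilon_q$ to $a_q$. Let $\kappa$ run through a finite generating set of the kernel. Let $z_{u,v},b_{u,q},c_u\in R^l$ be preimages of the elements
$$s_us_vs_{uv}^{-1},\qquad s_ua_qs_u^{-1},\qquad ts_ut^{-1}s_u^{-1}$$
of $M$. An arbitrary family $y=(y_{q,i})$ in $E_0$ defines a group homomorphism $\tilde y:R^l\to E_0$, by $t^i\varepsilon_q\mapsto y_{q,i}$. The code of $\theta$ satisfies, for all $i$,
\begin{align}
\tilde y(t^i\kappa)&=1,\label{eq:s1}\\
x_{u,i}x_{v,i}&=\tilde y(t^iz_{u,v})\,x_{uv,i},\label{eq:s2}\\
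x_{u,i}y_{q,i}x_{u,i}^{-1}&=\tilde y(t^ib_{u,q}),\label{eq:s3}\\
x_{u,i+1}&=\tilde y(t^ic_u)\,x_{u,i}.\label{eq:s4}
\end{align}
These are the translates of finitely many conditions on finitely many coordinates, so they define a shift of finite type.

Conversely, let $(x,y)$ satisfy them. By (\ref{eq:s1}), $\tilde y$ induces a homomorphism $\psi:M\to E_0$. By (\ref{eq:s4}), $x_{u,0}\in E_0x_{u,i}$. Since $E_0$ is abelian, (\ref{eq:s3}) remains true with $x_{u,0}$ in place of $x_{u,i}$. The actions of $t$ and $s_u$ on $M$ commute, so this gives
$$x_{u,0}\psi(m)x_{u,0}^{-1}=\psi(s_ums_u^{-1})\qquad\text{for all }m\in M.$$
Together with (\ref{eq:s2}), this shows that $x_{1,0}=1$ and that $\theta(ms_u)=\psi(m)x_{u,0}$ defines an element $\theta$ of $\Sigma(E,E_0)$. By (\ref{eq:s4}) and induction on $|i|$, its code is $(x,y)$.
\end{proof}

Now consider the closed $\sigma$-invariant sets
$$Z(E,E_0)=\{(\theta,H)\in\Sigma(E,E_0)\times\Sub(K)\colon K'\cap\ker\theta\le H\}.$$
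Up to isomorphism there are countably many pairs $(E,E_0)$. By Lemma \ref{lem:quotient}, the projections of these sets to $\Sub(K)$ cover a set of full $\mu_F$-measure. So $\mu_F$ is a countable convex combination of $\sigma$-invariant measures, each carried by one projection. Each of them lifts to a $\sigma$-invariant measure on the compact set $Z(E,E_0)$: take any lift, and pass to a limit point of its averages along $\sigma$. Split each lift according to the value of the invariant function $\theta(M)$, and shrink $E_0$ accordingly. We obtain
\begin{align}
\mu_F=\sum_ip_i\lambda_i,\qquad p_i>0,\quad\sum_ip_i=1,\label{eq:pieces}
\end{align}
where each $\lambda_i$ is the projection of a $\sigma$-invariant measure on some $Z(E,E_0)$ for which $\theta(M)=E_0$ almost surely.

Fix $i$, and put $\Sigma=\Sigma(E,E_0)$ and $A=K/K'$. The image of $M$ has finite index in $A$, so $A$ is a finitely generated $R$-module. Let $t$ act trivially on $E$. For $\theta\in\Sigma$ define
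$$\hat\theta:K\to A\times E,\qquad g\mapsto(gK',\theta(g));$$
its kernel is $K'\cap\ker\theta$. The map
$$\Psi:\Sigma\times\Sub(A\times E)\to\Sub(K),\qquad(\theta,L)\mapsto\hat\theta^{-1}(L),$$
is continuous, and the map $(\theta,H)\mapsto(\theta,\hat\theta(H))$ is Borel. Both commute with $\sigma$, because $\widehat{\sigma\theta}(g)=t^{-1}\cdot\hat\theta(tgt^{-1})$. On $Z(E,E_0)$ we have $\Psi(\theta,\hat\theta(H))=H$. Hence $\lambda_i=\Psi_*\nu$ for a $\sigma$-invariant measure $\nu$ on $\Sigma\times\Sub(A\times E)$, which is carried by the open invariant set
$$Y=\{(\theta,L)\colon\theta(M)=E_0\}.$$

Since $A$ is central in $A\times E$, for $m\in M$ we have
$$m\Psi(\theta,L)m^{-1}=\Psi(\theta,\theta(m)L\theta(m)^{-1}).$$
So, for $(\theta,L)\in Y$, the subgroup $\Psi(\theta,L)$ has finitely many $M$-conjugates, and the uniform measure on them is
$$\Phi(\theta,L):=\frac1{|E_0|}\sum_{e\in E_0}\delta_{\Psi(\theta,eLe^{-1})}.$$
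This formula defines a continuous, $\sigma$-equivariant, measure-valued function $\Phi$ on the whole of $\Sigma\times\Sub(A\times E)$.

By Lemma \ref{lem:sft} and Theorem \ref{thm:dpm}, there are periodic measures $\nu_n\to\nu$. As $Y$ is open and $\nu(Y)=1$, we have $\nu_n(Y)\to1$. As $Y$ is invariant, we may condition on it and assume $\nu_n(Y)=1$. The measures $\int\Phi\,d\nu_n$ are then finitely supported, and invariant under both $M$ and $t$. Therefore
$$\int u_H\,d\lambda_i(H)=\int\Phi\,d\nu=\lim_{n\to\infty}\int\Phi\,d\nu_n\in\mathcal P.$$
By (\ref{eq:average}) and (\ref{eq:pieces}), $\mu_F\in\mathcal P$. This completes the second case.

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $G$ be a finitely generated group with an abelian-by-cyclic subgroup of finite index. Then every IRS of $G$ is co-sofic, and $G$ is permutation stable.
\end{thm}

\begin{proof}
The group $G$ is amenable. By Proposition \ref{prop:facts} (a), the two assertions are equivalent, and we may assume that $G$ is not virtually polycyclic.

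Choose a normal subgroup $G_0$ of finite index in $G$, and an abelian normal subgroup $M_0$ of $G_0$ with $G_0/M_0$ cyclic. Suppose some $G$-conjugate $M_1$ of $M_0$ is not commensurable with $M_0$. Then one of them has infinite image in the cyclic quotient of $G_0$ by the other, so $M_0M_1$ has finite index in $G$. A product of two abelian normal subgroups is nilpotent. Thus $G$ is virtually nilpotent, contrary to our assumption.

Hence the intersection $M$ of the finitely many conjugates of $M_0$ has finite index in $M_0$. It is an abelian normal subgroup of $G$, and $G/M$ is virtually cyclic. This quotient is infinite, since $G$ is not virtually abelian. By Sections 4.2 and 4.3, every ergodic IRS of $G$ is co-sofic.
\end{proof}

\begin{cor}
Every finitely generated metabelian group whose abelianization has torsion-free rank at most one is permutation stable. In particular, $\Gamma/\Gamma''$ is permutation stable for every knot group $\Gamma$.
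\end{cor}

\begin{exmp}
The group $(R/J)\rtimes\langle t\rangle$ is stable for every ideal $J$ of $R$. For $J=(2t-6)$, the module $R/J$ has torsion subgroup $\mathbb F_2[t^{\pm1}]$, so the group has uncountably many subgroups. It also contains $2R/J\cong\Z[1/3]$, so it is neither a permutational wreath product of finitely generated abelian groups nor a free metabelian group.
\end{exmp}

\begin{rmk}
``Abelian'' cannot be replaced by ``nilpotent of class two'' in Theorem \ref{thm:main}, even for residually finite groups. The reason is the one found for Abels' group in \cite{BLT19}. Let $G$ be the Heisenberg group over $\Z[1/p]$, extended by the automorphism $(x,y,z)\mapsto(px,p^{-1}y,z)$. It is a finitely generated linear group with centre $\Z[1/p]$. Since $\Z[1/p]/\Z$ is divisible, each subgroup of finite index containing the central element $1$ also contains $1/p$. Hence the point mass at the central subgroup $\Z$ is not co-sofic.
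\end{rmk}

\section{Direct products of abelian-by-cyclic groups}

\begin{thm}\label{thm:product}
Every direct product of finitely many finitely generated abelian-by-cyclic groups is permutation stable.
\end{thm}

\begin{proof}
Such a product has the form
$$G=P\times G_1\times\cdots\times G_d,\qquad G_i=M_i\rtimes\langle t_i\rangle,$$
where $P$ is polycyclic, $t_i$ has infinite order, and $M_i$ is a finitely generated $\Z[t_i^{\pm1}]$-module. We show by induction on $d$ that every ergodic IRS $\mu$ of a group of this form is co-sofic. The case $d=0$ is Proposition \ref{prop:facts} (a). Put $M=M_1\times\cdots\times M_d$. By ergodicity there are two cases.

\medskip

First suppose that, for some $i$, almost every $H$ contains an element $h$ whose $G_i$-component lies in $M_it_i^k$ for some $k\ge1$. Since $G/M$ is polycyclic, the map $H\mapsto H\cap M$ is countable-to-one. By Proposition \ref{prop:facts} (c), $N_{M_i}(H)$ almost surely has finite index in $M_i$.

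The subgroup $N=H\cap M_i$ is a $\Z[t_i^{\pm k}]$-submodule. Taking commutators with $h$, we see that it contains $(t_i^k-1)N_{M_i}(H)$. So $(t_i^k-1)(M_i/N)$ is a finite module, and it is annihilated by $1+t_i^k+\cdots+t_i^{k(r-1)}$ for a suitable $r\ge1$. Thus $H$ contains $(t_i^n-1)M_i$, with $n=kr$.

This subgroup is normal in $G$, so by ergodicity one $n$ works for almost all $H$. The group $G_i/(t_i^n-1)M_i$ is polycyclic. Hence $\mu$ is lifted from an IRS of a quotient of $G$ with smaller $d$, and it is co-sofic by induction.

\medskip

Now suppose that $H\le P\times M$ almost surely. Regard $M$ as a finitely generated $R$-module, with $t=t_1\cdots t_d$. Then $W_j(M)=\prod_iW_j(M_i)$ is normal in $G$. By Corollary \ref{cor:closed}, the laws of $HW_j(M)$ converge to $\mu$, and they are lifted from ergodic IRS's of $G/W_j(M)$. Passing to this quotient and using Proposition \ref{prop:embed}, we may assume that
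$$M_i\le B_i[t_i^{\pm1}]\times C_i,\qquad\text{with $C_i$ a finite module}.$$

Let $n$ be a positive multiple of the order of $t_i$ on $C_i$, for every $i$. Let $\rho_n$ be the product of the identity of $P$ and the $d$ retractions (\ref{eq:fold}), and put
$$H^{(n)}=\{g\in P\times M\colon\rho_n(g)\in H\}.$$
This subgroup contains each $(t_i^n-1)M_i$ and is normalized by each $t_i^n$. The map $H\mapsto H^{(n)}$ commutes with conjugation by $P\times M$.

Choose $v$ uniformly from $\{0,\ldots,n-1\}^d$, independently of $H$, and write $t^v=t_1^{v_1}\cdots t_d^{v_d}$. The law $\mu_n$ of $t^{-v}H^{(n)}t^v$ is then an IRS of $G$. It is lifted from the polycyclic group $G/\prod_i(t_i^n-1)M_i$, so it is co-sofic.

Let $X$ be a finite subset of $P\times M$, and let $w$ bound the absolute values of the exponents of the $t_i$ in its elements. If $w\le v_i<n-w$ for all $i$, then $\rho_n$ fixes $t^vXt^{-v}$ pointwise, and so
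$$t^{-v}H^{(n)}t^v\cap X=t^{-v}Ht^v\cap X.$$
The condition on $v$ fails with probability at most $2dw/n$, and the right-hand side has the same law as $H\cap X$. Therefore $\mu_n\to\mu$, and $\mu$ is co-sofic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP15} G. Arzhantseva, L. P\u{a}unescu, Almost commuting permutations are near commuting permutations, J. Funct. Anal. 269 (2015), 745--757.

\bibitem{AM69} M. F. Atiyah, I. G. Macdonald, Introduction to Commutative Algebra, Addison-Wesley, 1969.

\bibitem{BLT19} O. Becker, A. Lubotzky, A. Thom, Stability and invariant random subgroups, Duke Math. J. 168 (2019), 2207--2234.

\bibitem{BGK15} L. Bowen, R. Grigorchuk, R. Kravchenko, Invariant random subgroups of lamplighter groups, Israel J. Math. 207 (2015), 763--782.

\bibitem{GR09} L. Glebsky, L. M. Rivera, Almost solutions of equations in permutations, Taiwanese J. Math. 13 (2009), 493--500.

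\bibitem{Hall59} P. Hall, On the finiteness of certain soluble groups, Proc. London Math. Soc. (3) 9 (1959), 595--622.

\bibitem{Ioa20} A. Ioana, Stability for product groups and property $(\tau)$, J. Funct. Anal. 279 (2020), 108729.

\bibitem{Ish26} H. Ishikura, Free metabelian groups are permutation stable, Groups Geom. Dyn. 20 (2026), 449--474.

\bibitem{LL22} A. Levit, A. Lubotzky, Infinitely presented permutation stable groups and invariant random subgroups of metabelian groups, Ergodic Theory Dynam. Systems 42 (2022), 2028--2063.

\bibitem{LV24} A. Levit, I. Vigdorovich, Characters of solvable groups, Hilbert--Schmidt stability and dense periodic measures, Math. Ann. 389 (2024), 3181--3229.

\bibitem{Rob96} D. J. S. Robinson, A Course in the Theory of Groups, 2nd ed., Springer, 1996.

\bibitem{SW96} D. S. Silver, S. G. Williams, Augmented group systems and shifts of finite type, Israel J. Math. 95 (1996), 231--251.

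\bibitem{Yaa25} R. Yaari, Density of finitely supported invariant measures for automorphisms of compact abelian groups, arXiv:2507.14113 (2025).

\end{thebibliography}

\end{document}
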